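\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[body={15.5cm,21cm}, top=3cm]{geometry}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Fully coupled quadratic $G$-BSDEs: global solutions and blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Markovian systems of backward stochastic differential equations driven by $G$-Brownian motion ($G$-BSDEs) in which every component of the generator may grow quadratically in the whole matrix $z$. Neither convexity nor smallness is assumed, and each component may have its own set of volatilities. By means of a Liouville theorem for fully nonlinear parabolic systems, we construct a global solution with bounded $Z$. The generator is required to obey one-sided bounds along a positively spanning family of directions compatible with the volatility sets; the weak form of these bounds is supplemented by a Lyapunov function for one common volatility. For a scalar Brownian motion and directions in general position, we show that our condition on the directions is also necessary. Finally, we obtain Nash equilibria for $n$-player games with quadratic costs whose ambiguity-averse players have at least one volatility in common.
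\end{abstract}

\textbf{MSC-classification}: 60H10, 60H30, 35K55, 91A15

\section{Introduction}

This paper concerns systems of backward stochastic differential equations (BSDEs) under Peng's $G$-expectation \cite{P}, a model of volatility uncertainty. Our subject is the case where the equations are coupled through the second unknown, with quadratic growth.

On the Wiener space, the BSDE
\[
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)\,ds-\int_t^TZ_s\,dW_s
\]
was solved by Pardoux and Peng \cite{PP} for Lipschitz generators. Scalar equations of quadratic growth in $z$ were treated by Kobylanski \cite{Ko} for bounded $\xi$, and by Briand and Hu \cite{BH1,BH2} for unbounded $\xi$.

Games and market equilibria lead to systems, with one equation for each agent. Quadratic systems may have no solution (Frei and dos Reis \cite{FR}), so some structure is needed. For path-dependent data, Hu and Tang \cite{HT} introduced diagonally quadratic generators; see \cite{FHT1,FHT2} for recent developments. For Markovian data, the basic results are those of Bensoussan and Frehse \cite{BF1,BF2} and of Xing and \v{Z}itkovi\'c \cite{XZ}. They give global regular solutions under a triangular growth condition together with one-sided bounds on $a\cdot f$, where $a$ runs through a positively spanning set of vectors. Jackson \cite{J} extended this theory to quasilinear systems with the help of the Krylov--Safonov estimates. Weak solutions of Bellman systems without triangular structure were studied in \cite{BBF}.

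A $G$-BSDE contains a further unknown, a non-increasing $G$-martingale $K$. The scalar Lipschitz equation was solved by Hu et al.\ \cite{HJPS}, and the bounded quadratic one by Hu et al.\ \cite{HL}. Hu, Tang and Wang \cite{HTW} reached unbounded terminal values for convex or concave generators. For systems, the results we know of in the literature assume that $f^i$ depends on $z$ only through its $i$-th row. This is so for the Lipschitz systems of Liu \cite{Liu}, the reflected systems of Li and Liu \cite{LL}, and the quadratic systems of \cite[Section 4]{HTW}. The assumption excludes the usual models of games and equilibria, in which each agent is affected by the strategies of the others.

There is a structural reason for this restriction. Each component of a $G$-BSDE selects its own worst-case volatility. In general there is thus no probability measure under which the system becomes a classical one, and even a linear change of unknowns destroys its form. In analytic terms, the components solve parabolic equations with different, merely measurable, principal parts in nondivergence form. The methods of \cite{BF2,XZ,J} rely on a common principal part.

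We develop a Markovian theory in which the coupling through $z$ is allowed. The $i$-th component is given its own sublinear function $G^i$, and the forward equation may depend on $Y$. We call a vector $a\in\R^n$ \emph{admissible} if $\sum_ia_iG^i(A_i)\ge0$ whenever $\sum_ia_iA_i=0$. In the classical case every direction is admissible. When all the $G^i$ equal one nonlinear $G$, admissibility means that $a$ has at most one negative entry. We obtain three results.

First, one-sided bounds along a positively spanning set of admissible vectors give a global solution with bounded $Z$ (Theorem \ref{main}). The strong form of the bounds needs no further structure. The weak form needs a Lyapunov function for just one volatility shared by the components, and one half of the triangular condition provides such a function. Second, for $d=1$ and vectors in general position, our condition on the vectors is necessary and sufficient (Theorem \ref{sharp}). In particular, for every nonlinear $G$, however close to linear, there is a system which is globally solvable for each constant volatility and blows up under $G$. Third, a general class of $n$-player games with quadratic costs and ambiguity-averse players has Nash equilibria, in any dimension and without triangular structure (Theorem \ref{game}).

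The gradient estimate comes from a Liouville theorem, through the doubling argument of Pol\'a\v{c}ik, Quittner and Souplet \cite{PQS}. For the strong bounds, the Liouville theorem follows from the weak Harnack inequality, used as in Evans \cite{E} and Caffarelli \cite{C}. The weak bounds, which are the ones satisfied by games, are harder. They produce a drift of critical size $|Du|$, and the Lyapunov function does not control this drift under the volatilities that the components actually select. We take a minimal counterexample, in the spirit of Kenig and Merle \cite{KM}, and exclude it by a maximum principle penalized with the local scale of regularity. This argument (Lemma \ref{liouville}) is the main new step. Admissibility is related to the restrictions on invariant regions of reaction-diffusion systems in \cite{CCS}. As in Pierre and Schmitt \cite{PS}, we build our examples by choosing the solution first and the nonlinearity afterwards.

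Unlike \cite{HTW}, we do not treat path-dependent data. We prove uniqueness only among regular Markovian solutions, when $d=1$ or the volatility sets are small.

Section 2 fixes the framework and describes the admissible vectors. The existence theory is in Section 3, the blow-up examples are in Section 4, and the games are in Section 5. The Appendix collects the known scalar estimates that we use.

\section{The $G$-expectation setup}

We write $a\cdot y$ and $|\cdot|$ for the Euclidean product and norm, $e_1,\dots,e_n$ for the standard basis of $\R^n$, and $\mathbf 1=e_1+\dots+e_n$. The rows of $z\in\R^{n\times d}$ are denoted by $z^i$, and gradients are row vectors. A set \emph{positively spans} $\R^n$ if every vector is a combination of its elements with nonnegative coefficients.

Fix $T>0$ and a nonempty compact convex subset $\Gamma$ of the space $\mathbb S(d)$ of symmetric matrices, such that $\underline\sigma^2I\le\gamma\le\bar\sigma^2I$ on $\Gamma$ with $\underline\sigma>0$. Put
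\[
G(A)=\tfrac12\max_{\gamma\in\Gamma}\tr[\gamma A],\qquad G_-(A)=-G(-A)=\tfrac12\min_{\gamma\in\Gamma}\tr[\gamma A].
\]
Let $B$ be the canonical $G$-Brownian motion and $\hat{\mathbb E}$ the $G$-expectation. The spaces $L_G^p$, $M_G^p$, $H_G^p$, $S_G^p$ and the integrals with respect to $B$ and $\langle B\rangle$ are as in \cite[Section 2]{HTW}. The space of bounded Lipschitz functions is $C_{b.Lip}$. From \cite{P} we use the solvability of Lipschitz $G$-SDEs, $G$-It\^o's formula, and the fact that
\begin{equation}\label{Gmart}
\tfrac12\int_0^t\eta_s\,d\langle B\rangle_s-\int_0^tG(\eta_s)\,ds
\end{equation}
is a non-increasing $G$-martingale for each $\eta\in M_G^1(0,T;\mathbb S(d))$.

We also fix nonempty compact convex sets $\Gamma^1,\dots,\Gamma^n\subset\Gamma$, with associated functions $G^i$ and expectations $\hat{\mathbb E}^i$. Since $\hat{\mathbb E}^i\le\hat{\mathbb E}$, an element of one of the above spaces determines an element of the corresponding $G^i$-space. The setting of \cite{Liu,HTW} is $G^1=\dots=G^n=G$.

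\begin{definition}
A vector $a\in\R^n\setminus\{0\}$ is admissible if $\sum_ia_iG^i(A_i)\ge0$ for all $A_1,\dots,A_n\in\mathbb S(d)$ with $\sum_ia_iA_i=0$.
\end{definition}

\begin{lemma}\label{adm}
Let $a\in\R^n\setminus\{0\}$.
\begin{description}
\item[(i)] If $a$ is admissible, then $\sum_ia_iG^i(A_i)\ge G_-(\sum_ia_iA_i)$ for all $A_1,\dots,A_n\in\mathbb S(d)$.
\item[(ii)] The vectors $\pm e_i$ are admissible. If all $a_i>0$, then $a$ is admissible if and only if $\bigcap_i\Gamma^i\ne\emptyset$.
\item[(iii)] Suppose that all $G^i=G$. If $G$ is linear, then $a$ is admissible. Otherwise, $a$ is admissible if and only if it has at most one negative entry.
\end{description}
\end{lemma}
\begin{proof}
(i) Let $S=\sum_ia_iA_i$ and $a_j\neq0$. Apply the definition with $A_j-S/a_j$ in place of $A_j$. Since $G_-(A-A')\le G^j(A)-G^j(A')\le G(A-A')$, we get
\[
\sum_ia_iG^i(A_i)\ge a_j\big(G^j(A_j)-G^j(A_j-S/a_j)\big)\ge G_-(S).
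\]

(ii) The first claim is clear. If $\gamma_0\in\bigcap_i\Gamma^i$, then $\sum_ia_iG^i(A_i)\ge\frac12\tr[\gamma_0\sum_ia_iA_i]$. If the intersection is empty, we strictly separate $\prod_i\Gamma^i$ from the diagonal of $\mathbb S(d)^n$. This gives matrices $A_i'$ with $\sum_iA'_i=0$ and $\sum_iG^i(A_i')<0$, and we take $A_i=A_i'/a_i$.

(iii) The linear case is clear, and the ``if'' part is sublinearity. If $G$ is not linear, then $G(A)+G(-A)>0$ for some $A$. When $a_i,a_j<0$ with $i\ne j$, take $A_i=A/a_i$, $A_j=-A/a_j$ and all other matrices zero.
\end{proof}

\section{Multi-dimensional quadratic $G$-BSDEs}

Consider the following system on $[0,T]$, for $i=1,\dots,n$:
\begin{equation}\label{fbsde}
\begin{split}
X_t&=x_0+\int_0^tb(s,X_s,Y_s)\,ds+\int_0^t\sigma(s,X_s,Y_s)\,dB_s,\\
Y^i_t&=\varphi^i(X_T)+\int_t^Tf^i(s,X_s,Y_s,Z_s)\,ds+\int_t^Tg^i(s,X_s,Y_s,Z_s)\,d\langle B\rangle_s\\
&\qquad-\int_t^TZ^i_s\,dB_s-(K^i_T-K^i_t).
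\end{split}
\end{equation}
Here $b,\sigma,f^i,g^i$ take values in $\R^d,\R^{d\times d},\R,\mathbb S(d)$, respectively. A solution consists of $X,Y\in S_G^2$, $Z\in H_G^2$ and $K$ with $K_0=0$ and $K_t\in L_G^2$, such that each $K^i$ is a non-increasing martingale under $\hat{\mathbb E}^i$. The associated parabolic system is
\begin{equation}\label{pde}
\partial_tu^i+G^i\big(\sigma^\top D^2u^i\sigma+2g^i\big)+Du^i\,b+f^i=0,\qquad i=1,\dots,n,
\end{equation}
where $b,\sigma$ are evaluated at $(t,x,u)$ and $f,g$ at $(t,x,u,Du\,\sigma)$. A \emph{regular solution} is a continuous map $u:[0,T]\times\R^d\to\R^n$ with $u(T,\cdot)=\varphi$, which is $C^{1,2}$ and solves \eqref{pde} for $t<T$, and for which $u$, $Du$ and $\sqrt{T-t}\,D^2u$ are bounded.

Write $F=(f,g)$. The generator under the volatility $\gamma$ is $f_\gamma$, where $f^i_\gamma=f^i+\tr[\gamma g^i]$. We fix a constant $L\ge1$ and introduce the following assumptions.
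\begin{description}
\item[(H1)] The functions $b$ and $\sigma$ are $L$-Lipschitz, and $|b|,|\sigma|,|\sigma^{-1}|,|F(t,x,0,0)|\le L$. Moreover,
\begin{align*}
|F(t,x,y,z)-F(t',x',y',z')|&\le L(1+|z|+|z'|)^2\big(|t-t'|+|x-x'|+|y-y'|\big)\\
&\quad+L(1+|z|+|z'|)|z-z'|.
\end{align*}
\item[(H2)] There is a finite set $\cA$ of admissible vectors which positively spans $\R^n$, such that
\[
a\cdot f_\gamma(t,x,y,z)\ge-L\big(1+|y|+|a^\top z||z|\big),\qquad a\in\cA,\ \gamma\in\Gamma.
\]
\item[(H3)] For the set $\cA$ in (H2),
\begin{equation}\label{strong}
a\cdot f_\gamma(t,x,y,z)\ge-L\big(1+|y|+|a^\top z|^2\big),\qquad a\in\cA,\ \gamma\in\Gamma.
\end{equation}
\item[(H4)] There is $\gamma_0\in\bigcap_i\Gamma^i$ with the following property. For each $M>0$, there are a convex $h\in C^2(\R^n)$, non-increasing in each variable, and a continuous $\kappa\ge0$ with $\kappa(r)=o(r^2)$ as $r\to\infty$, such that
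\begin{equation}\label{lyap}
\cD h:=\tfrac12\tr\big[D^2h(y)\,z\gamma_0z^\top\big]-Dh(y)f_{\gamma_0}(t,x,y,z)\ge|z|^2-\kappa(|z|)\quad\text{for }|y|\le M.
\end{equation}
\end{description}
Our existence theorem requires (H1), (H2), and only one of (H3) and (H4).

\begin{remark}{\upshape
Apart from admissibility, (H2) and (H3) correspond to the conditions (wAB) and (AB) of \cite{XZ}. For $g=0$, every diagonal generator satisfying (H1) satisfies (H2) and (H3) with $\cA=\{\pm e_i\}$. A non-diagonal example is
\[
f^i=\tfrac12|\nu^i|^2+\mu^i\bar\mu-\tfrac12\bar\mu^2,\qquad z^i=(\mu^i,\nu^i)\in\R^2,\quad\bar\mu=\sum_jc_j\mu^j,
\]
where the weights $c_j>0$ sum to one. Up to the sign of $Y$, this is the generator of the incomplete market equilibrium in \cite{XZ}. Here $f^i\le\frac12|z^i|^2$ and $c\cdot f\ge0$, so that (H2) and (H3) hold whenever $\bigcap_i\Gamma^i\neq\emptyset$.}
\end{remark}

We first check that the lower half of the triangular condition of Bensoussan and Frehse implies (H4). The proof is a monotone version of their iterated exponentials \cite{BF2}.

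\begin{lemma}\label{BF}
Suppose that, for some $\gamma_0\in\bigcap_i\Gamma^i$ and some $\kappa$ as in (H4),
\[
f^i_{\gamma_0}(t,x,y,z)\ge-L\Big(|y|+|z^i||z|+\sum_{j<i}|z^j|^2\Big)-\kappa(|z|),\qquad i=1,\dots,n.
\]
Then (H4) holds.
\end{lemma}
\begin{proof}
We work on $\{|y|\le M\}$ and absorb $L|y|$ into $\kappa$. Put $R_i=\kappa(|z|)+\sum_{j<i}|z^j|^2$. For $k\in C^2(\R^n)$, let $\nabla k=Dk\,z\gamma_0^{1/2}$, so that $\cD e^k=e^k(\cD k+\frac12|\nabla k|^2)$. By downward induction, we construct nonnegative, convex, non-increasing functions $h_i$ with $\cD h_i\ge|z|^2-CR_i$.Take $h_{n+1}=0$. Given $h_{i+1}$, let $c=L/\underline\sigma$ and $k=2(1+c^{-2})\exp(c^2h_{i+1})$. By Young's inequality,
\[
\cD k-c|z||\nabla k|\ge c^2k\big(\cD h_{i+1}-\tfrac12|z|^2\big)\ge(c^2+1)|z|^2-C_1\big(|z^i|^2+R_i\big).
\]
For $\Lambda>0$, let $q=k-\Lambda y^i$. Then $\cD q=\cD k+\Lambda f^i_{\gamma_0}$ and $\Lambda\underline\sigma|z^i|\le|\nabla q|+|\nabla k|$. Hence
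\[
e^{-q}\cD e^q\ge|z|^2+\tfrac14|\nabla q|^2-C_1|z^i|^2-C_\Lambda R_i .
\]
Also $|z^i|^2\le C_2\Lambda^{-2}(|\nabla q|^2+|z|^2)$, and $C_1,C_2$ do not depend on $\Lambda$. For large $\Lambda$, a large multiple of $e^q$ therefore serves as $h_i$. The function $h_1$ satisfies \eqref{lyap} with a multiple of $\kappa$.
\end{proof}

\begin{remark}{\upshape
If all the $G^i$ equal one linear function, we may use $n$ independent vectors of $\cA$ as new coordinates. Lemma \ref{BF} then shows that (H2) implies (H4) in these coordinates. For Lipschitz data, Theorem \ref{main} below thus gives the conclusion of \cite{XZ} without the triangular condition.}
\end{remark}

In the study of \eqref{pde} we assume that $b=0$. This is no restriction, because adding $z^i\sigma^{-1}b$ to $f^i$ preserves each of (H1)--(H4), with other constants. The letter $C$ denotes constants that may change from line to line. We put
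\[
Q_r(t,x)=[t,t+r^2)\times B_r(x),\qquad Q_r=Q_r(0,0),\qquad\mathbb H=[0,\infty)\times\R^d,
\]
where $B_r(x)$ is the open ball. Given a matrix field $\varsigma$ with $|\varsigma|,|\varsigma^{-1}|\le L$, let
\[
\cP v=\partial_tv+G_-(\varsigma^\top D^2v\,\varsigma).
\]
Along a solution $u$ of \eqref{pde}, we always take $\varsigma=\sigma(t,x,u)$. Lemma \ref{adm} (i) and the superadditivity of $G_-$ give
\begin{equation}\label{key}
\cP(a\cdot u)\le-\min_{\gamma\in\Gamma}a\cdot f_\gamma\qquad\text{for every admissible $a$.}
\end{equation}
The next two lemmas deal with the terminal value and with bounded generators.

\begin{lemma}\label{barrier}
Let $v(s,\xi)$ be continuous on $[0,T]\times\bar B_1(x)$. Suppose that, for $s<T$ and $|\xi-x|<1$, it is $C^{1,2}$ and satisfies $\cP v\le N+N|Dv|/\sqrt{T-s}$. If $v\ge-N|\xi-x|$ whenever $s=T$ or $|\xi-x|=1$, then
\[
v(s,\xi)\ge-N|\xi-x|-C\sqrt{T-s},
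\]
where $C$ depends only on $N,L,d,\bar\sigma$ and $T$.
\end{lemma}
\begin{proof}
Let $\psi=-N\sqrt{|\xi-x|^2+T-s}-C'\sqrt{T-s}$. Then $|D\psi|\le N$, $D^2\psi\ge-NI/\sqrt{T-s}$ and $\partial_s\psi\ge C'/(2\sqrt{T-s})$. For large $C'$, we thus have $\cP\psi>N+N|D\psi|/\sqrt{T-s}$, and $v-\psi$ cannot have a negative minimum.
\end{proof}

\begin{lemma}\label{bounded}
Assume (H1), and let $F$ and $\varphi$ be bounded and Lipschitz. Then \eqref{pde} has a regular solution, whose derivatives $\partial_tu,Du,D^2u$ are uniformly H\"older continuous on $[0,T-\eps]\times\R^d$ for each $\eps>0$.
\end{lemma}
\begin{proof}
Let $\alpha$ be the exponent in Lemma \ref{scalar}. For $w\in C^{1+\alpha}_{loc}([0,T)\times\R^d;\R^n)$, evaluate the coefficients in \eqref{pde} at $w$ and $Dw$. This gives $n$ scalar equations. Let $u=\mathcal Tw$ be their bounded solution with terminal value $\varphi$, provided by Lemma \ref{scalar} (iv). We have $\cP(\pm u^i)\le C$, so the maximum principle and Lemma \ref{barrier} give
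\[
|u(s,\xi)-\varphi(x)|\le C\big(|\xi-x|+\sqrt{T-s}\big),
\]
with $C$ independent of $w$. For $p=(t,x)$ and $\rho=\sqrt{T-t}>0$, put
\[
u_p(s,\xi)=\rho^{-1}\big(u(t+\rho^2s,x+\rho\xi)-\varphi(x)\big),
\]
and define $w_p$ in the same way. By Lemma \ref{scalar} (ii), $\|u_p\|_{C^\alpha(Q_{1/2})}\le C_1$, with $C_1$ independent of $p$ and $w$. If $w$ satisfies the same bounds, or if $w=0$, then Lemma \ref{scalar} (iii) gives $\|u_p\|_{C^{1+\alpha}(Q_{1/4})}\le C_2$.

Let $\mathcal K$ be the set of maps which satisfy both bounds for all $p$. It contains $\mathcal T0$, and it is convex and invariant under $\mathcal T$. It is compact for the locally uniform convergence of $(w,Dw)$ on $[0,T)\times\R^d$, and its elements have terminal value $\varphi$. The estimate and the uniqueness in Lemma \ref{scalar} (iv) show that $\mathcal T$ is continuous on $\mathcal K$. The Schauder--Tychonoff theorem yields a fixed point $u$. By Lemma \ref{scalar} (iv), the functions $u_p$ are bounded in $C^{2+\alpha}(Q_{1/8})$, which gives the stated regularity.
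\end{proof}

We turn to the gradient estimate. Until the end of Lemma \ref{gradient}, we assume (H1), (H2) and one of (H3), (H4). We fix $M\ge1$ and restrict $y$ to $\{|y|\le M\}$. For $m\in[M,\infty]$, set
\[
F_m=\theta_m(y)\theta_m(z)F,\qquad\theta_m(z)=1\wedge(2-|z|/m)^+ .
\]
These generators satisfy (H1) with a constant $L_M$ independent of $m$, and they inherit the inequalities in (H2) and (H3).

Under (H4), we replace $h$ by $C(h+\eps\sum_ie^{-y^i})$, with $\eps$ small and then $C$ large, and we enlarge $\kappa$. Then $\partial_ih\le-1$, and \eqref{lyap} holds both for $F$ and for the zero generator. Being affine in the generator, it holds for every $F_m$.

Call a pair $(\sigma(y),F(y,z))$ \emph{scale-free} if $\sigma$ is as in (H1), $F(y,0)=0$, and
\begin{gather*}
|F(y,z)-F(y',z')|\le L_M(|z|+|z'|)^2|y-y'|+L_M(|z|+|z'|)|z-z'|,\\
a\cdot f_\gamma(y,z)\ge-L|a^\top z||z|,\qquad a\in\cA,\ \gamma\in\Gamma.
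\end{gather*}
Under (H3), we also require $a\cdot f_\gamma\ge-L|a^\top z|^2$. Under (H4), we require instead \eqref{lyap} with our fixed $h$ and with $\kappa=0$. The set of scale-free pairs is compact for locally uniform convergence. It is invariant under $F\mapsto\lambda^{-2}F(y,\lambda z)$ for $\lambda>0$.

Let $\cS$ be the set of $C^{1,2}$ maps $u:\mathbb H\to\{|y|\le M\}$ with bounded gradient which solve \eqref{pde} for some scale-free pair.

\begin{lemma}\label{rescale}
Let $u_j$ be $C^{1,2}$ on $Q_{r_j}(p_j)$, with $|u_j|\le M$ and $r_j|Du_j(p_j)|\to\infty$. Suppose that either each $u_j$ solves \eqref{pde} for a scale-free pair, or each $Q_{r_j}(p_j)$ lies in $[0,T)\times\R^d$ and $u_j$ solves \eqref{pde} for some $(\sigma,F_{m_j})$. Then $\cS$ has a non-constant element $u$. Under (H4), it can be chosen so that
\[
\sup_{\mathbb H}h(u)\le\limsup_{j\to\infty}\sup_{Q_{r_j}(p_j)}h(u_j).
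\]
\end{lemma}
\begin{proof}
Put $N_j=r_j|Du_j(p_j)|/4$, and start from $q=p_j$. With $\lambda=|Du_j(q)|$, move to a point of $Q_{N_j/\lambda}(q)$ where $|Du_j|>2\lambda$, if there is one, and repeat. The radii sum to at most $r_j/2$, so all these cylinders lie in the compact set $\bar Q_{r_j/2}(p_j)$. Since $Du_j$ is bounded there, the procedure stops at a point $(t_j,x_j)$. With $\lambda_j=|Du_j(t_j,x_j)|$, the function
\[
\tilde u_j(s,\xi)=u_j(t_j+\lambda_j^{-2}s,x_j+\lambda_j^{-1}\xi)
\]
satisfies $|D\tilde u_j(0,0)|=1$ and $|D\tilde u_j|\le2$ on $Q_{N_j}$.

In the first case, $\tilde u_j$ solves \eqref{pde} for a scale-free pair. In the second case, $\lambda_j\to\infty$ and the generator of $\tilde u_j$ is
\[
\lambda_j^{-2}F_{m_j}(t_j+\lambda_j^{-2}s,x_j+\lambda_j^{-1}\xi,y,\lambda_jz).
\]
In both cases, a subsequence of the coefficients converges locally uniformly to a scale-free pair. Assertions (ii), (iii) and (iv) of Lemma \ref{scalar}, applied in turn, bound $\tilde u_j$ in $C^{2+\alpha}$ on compact subsets of $\mathbb H$. Any limit point has the required properties.
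\end{proof}

The following Liouville theorem is the heart of the paper.

\begin{lemma}\label{liouville}
Every element of $\cS$ is constant.
\end{lemma}
\begin{proof}
We say that a function $v$ on $\mathbb H$ \emph{tends to $c$ at infinity} if, for each $\ell>0$, the proportion of $[R^2,2R^2]\times B_R(0)$ on which $|v-c|\ge\ell$ tends to zero as $R\to\infty$. Such limits are unique and commute with continuous operations. Applying Lemma \ref{scalar} (i) to $v-\inf v$, from points where this function is arbitrarily small, we see that
\begin{equation}\label{limit}
\text{a bounded function $v$ with $\cP v\le0$ on $\mathbb H$ tends to $\inf v$ at infinity.}
\end{equation}

{\bf 1. The case of (H3).}
Let $u\in\cS$ and $v_a=a\cdot u$ for $a\in\cA$. By \eqref{key}, $\cP v_a\le C|Dv_a|^2$. Hence $\cP(-e^{-\Lambda v_a})\le0$ for large $\Lambda$, and $v_a$ tends to $\inf v_a$ at infinity. Since $\cA$ positively spans $\R^n$, there are $c_a>0$ with $\sum_ac_aa=0$. The function $\sum_ac_a(v_a-\inf v_a)$ is therefore constant, and it tends to zero at infinity. Each of its nonnegative terms must vanish, so $u$ is constant.

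From now on we assume (H4), and we suppose that $\cS$ has a non-constant element.

{\bf 2. A minimal solution.}
Define
\[
h^*=\inf\Big\{\sup_{\mathbb H}h(u):\ u\in\cS\text{ is not constant}\Big\}.
\]
If $u\in\cS$ and $Du\equiv0$, then $\partial_tu\equiv0$ by \eqref{pde}. So each member of a minimizing sequence has a point with nonzero gradient, and Lemma \ref{rescale} applies on sufficiently large cylinders. It shows that the infimum is attained. Fix a minimizer $u$, and put $k=h^*-h(u)\ge0$. For every $\eps>0$, there is $N(\eps)<\infty$ such that, for all $p\in\mathbb H$ and $r>0$,
\begin{equation}\label{reg}
k\ge\eps\text{ on }Q_r(p)\quad\Longrightarrow\quad r|Du(p)|\le N(\eps).
\end{equation}
Indeed, otherwise Lemma \ref{rescale} would give a non-constant element of $\cS$ along which $h\le h^*-\eps$.

Let $\mathcal L_0v=\partial_tv+\frac12\tr[\gamma_0\varsigma^\top D^2v\,\varsigma]$. Since $\gamma_0\in\Gamma^i$, Equation \eqref{pde} gives $\mathcal L_0u^i\le-f^i_{\gamma_0}$ for each $i$. Consider $h_e(y)=h(y)+\delta\,e\cdot y$, where $|e|\le1$ and $\delta\in(0,1)$. This function is non-increasing in each variable on $\{|y|\le M\}$. As $|f_{\gamma_0}|\le C|z|^2$, we can fix $\delta$ so small that
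\[
\mathcal L_0\big(h_e(u)\big)\ge\cD h_e\ge(1-C\delta)|z|^2\ge0,\qquad z=Du\,\varsigma .
\]
Thus $\cP(-h_e(u))\le0$, and in particular $\cP k\le0$. By \eqref{limit}, $h_e(u)$ tends to its supremum at infinity. Taking $e=0,e_1,\dots,e_n$, we find that $k$ tends to zero and $u$ tends to some vector $u_\infty$. It follows that $h_e(u)\le h^*+\delta\,e\cdot u_\infty$ for all $|e|\le1$, that is,
\begin{equation}\label{dom}
\delta|u-u_\infty|\le k\quad\text{on }\mathbb H.
\end{equation}

Since $u\not\equiv u_\infty$ and $\cA$ positively spans $\R^n$, there is $a\in\cA$ with $\mu:=a\cdot u_\infty-\inf(a\cdot u)>0$. Put $v=a\cdot u-\inf(a\cdot u)$ and $\eps_0=\delta\mu/(4|a|)$. By \eqref{key} and \eqref{dom},
\begin{equation}\label{vprop}
\inf v=0,\qquad\cP v\le C_0|Du||Dv|,\qquad k\ge2\eps_0\ \text{ on }\{v\le\mu/2\}.
\end{equation}

{\bf 3. The choice of a point and a scale.}
Define
\[
r(p)=\sup\{r>0:\ k\ge\eps_0\text{ on }Q_r(p)\},
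\]
with $\sup\emptyset=0$. This number is finite, because $k$ tends to zero at infinity. By \eqref{reg}, $r|Du|\le N_0:=N(\eps_0)$ on $\mathbb H$. By Lemma \ref{scalar} (ii), $u$ is uniformly continuous. Hence there is $r_0>0$ such that $r\ge r_0$ on $\{v\le\mu/2\}$.

For $j\ge1$, choose $p_j=(t_j,x_j)\in\mathbb H$ with
\begin{equation}\label{choice}
v(p_j)+\frac{r(p_j)}j\le\inf_{\mathbb H}\Big(v+\frac rj\Big)+\frac{r_0}{4j}.
\end{equation}
The right-hand side tends to zero. So $v(p_j)\to0$, and $R_j:=r(p_j)\ge r_0$ for large $j$. Let $u_j,v_j,k_j,r_j$ be the compositions of $u,v,k,r/R_j$ with the map $(s,\xi)\mapsto(t_j+R_j^2s,x_j+R_j\xi)$, and rescale $\varsigma$ in the same way. Set
\[
w_j=\frac j{R_j}\big(v_j-v_j(0,0)\big).
\]
Then $w_j(0,0)=0$ and $r_j(0,0)=1$. From \eqref{choice} and \eqref{vprop}, we get
\begin{equation}\label{wprop}
w_j\ge\tfrac34-r_j,\qquad r_j|Du_j|\le N_0,\qquad\cP w_j\le C_0|Du_j||Dw_j|\qquad\text{on }\mathbb H.
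\end{equation}

{\bf 4. The scale must drop at a later time.}
We claim that $\inf_{Q_4}k_j\to0$. If not, $k_j\ge\eps>0$ on $Q_4$ along a subsequence. Then $|Du_j|\le N(\eps)$ on $Q_3$ by \eqref{reg}, and $u_j$ is bounded in $C^{2+\alpha}(Q_2)$ by Lemma \ref{scalar}. Along a further subsequence, $v_j$ converges in $C^{1,2}(\bar Q_2)$ to a function $\bar v\ge0$. It satisfies $\bar v(0,0)=0$ and $\cP\bar v\le C|D\bar v|$, for the limiting matrix field. The strong maximum principle gives $\bar v=0$. Hence $v_j\le\mu/2$ on $Q_2$ for some $j$. By \eqref{vprop}, $r_j(0,0)\ge2$, which is false. The claim is proved.

Fix $\Lambda>1$. The points of $Q_4$ have time coordinate less than $16$, and $\cP k_j\le0$. So the claim and Lemma \ref{scalar} (i) imply that
\[
\big|\{k_j\ge\eps_0\}\cap\big([17,18]\times B_{\Lambda+1}(0)\big)\big|\longrightarrow0 .
\]
For large $j$, the set $\{k_j\ge\eps_0\}$ thus contains none of the cylinders $Q_{1/2}(17,\xi)$ with $|\xi|\le\Lambda$. Note that $Q_{1/2}(17,\xi)\subset Q_5(s,\xi)$ for $0\le s\le17$. Therefore $r_j(17,\xi)\le\frac12$ and $r_j(s,\xi)\le5$ for such $s$ and $\xi$. By \eqref{wprop},
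\begin{equation}\label{bdry}
w_j(17,\xi)\ge\tfrac14\quad\text{and}\quad w_j(s,\xi)\ge-\tfrac{17}4\qquad\text{for }0\le s\le17,\ |\xi|\le\Lambda.
\end{equation}

{\bf 5. The contradiction.}
Consider
\[
\psi(s,\xi)=\frac14-\frac5\Lambda\Big(\sqrt{1+|\xi|^2}+C_1(17-s)\Big).
\]
We choose $C_1$, independently of $\Lambda$ and $j$, so that $\cP\psi>2C_0N_0|D\psi|$. Next we take $\Lambda>20(1+17C_1)$, so that $\psi(0,0)>0$. Finally, we take $j$ so large that \eqref{bdry} holds.

The minimum of $w_j-\psi$ over $[0,17]\times\bar B_\Lambda(0)$ is negative. By \eqref{bdry}, it is attained at a point with $s<17$ and $|\xi|<\Lambda$. At this point $w_j<\frac14$, so \eqref{wprop} gives $r_j>\frac12$ and $|Du_j|\le2N_0$. There we also have $\partial_sw_j\ge\partial_s\psi$, $Dw_j=D\psi$ and $D^2w_j\ge D^2\psi$. Hence
\[
\cP\psi\le\cP w_j\le2C_0N_0|D\psi|,
\]
contrary to the choice of $C_1$.
\end{proof}

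Lemmas \ref{rescale} and \ref{liouville} together give the interior estimate.

\begin{lemma}\label{gradient}
There is a constant $C_M$, independent of $m\in[M,\infty]$, with the following property. If $u$ is a $C^{1,2}$ solution of \eqref{pde} for $(\sigma,F_m)$ on $Q_r(p)\subset[0,T)\times\R^d$, and $|u|\le M$, then $|Du(p)|\le C_M/r$.
\end{lemma}

We can now prove the existence theorem. The number $\eps_*>0$ in its statement is the one from Lemma \ref{scalar} (v).

\begin{theorem}\label{main}
Assume (H1), (H2), and one of (H3) and (H4). Let $\varphi\in C_{b.Lip}(\R^d;\R^n)$. Then \eqref{pde} has a regular solution $u$. For each $x_0\in\R^d$, System \eqref{fbsde} has a solution with bounded $Y$, $Z$ and $K$, given by
\begin{gather*}
Y_t=u(t,X_t),\qquad Z_t=Du(t,X_t)\sigma(t,X_t,Y_t),\\
K^i_t=\tfrac12\int_0^t\eta^i_s\,d\langle B\rangle_s-\int_0^tG^i(\eta^i_s)\,ds,\qquad\eta^i_s=\big(\sigma^\top D^2u^i\sigma+2g^i\big)(s,X_s,Y_s,Z_s).
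\end{gather*}
The regular solution is unique if $d=1$, or if every $\Gamma^i$ has diameter at most $\eps_*$.
\end{theorem}
\begin{proof}
For $1\le m<\infty$, the generator $F_m=\theta_m(y)\theta_m(z)F$ is bounded and Lipschitz. Let $u$ be a regular solution for $F_m$, given by Lemma \ref{bounded}. In the first two steps, $C$ does not depend on $m$.

{\bf 1. The bound on $u$.}
Put $\mathcal N(y)=\max_{a\in\cA}(-a\cdot y)$. Since $\cA$ positively spans $\R^n$, we have $|y|\le C\mathcal N(y)$. The function $\phi(t)=\sup_x\mathcal N(u(t,x))$ is continuous. By \eqref{key} and (H2),
\begin{equation}\label{super}
\cP(a\cdot u)\le C\big(1+\phi(t)\big)+C|Du||D(a\cdot u)|,\qquad a\in\cA.
\end{equation}
For fixed $m$, the last term is a bounded drift. The maximum principle therefore gives
\[
\phi(t)\le\phi(T)+C\int_t^T(1+\phi(s))\,ds.
\]
By Gronwall's inequality, $|u|\le M$ for some $M\ge1$ independent of $m$. From now on, let $m\ge M$.

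{\bf 2. The bound on $Du$.}
Lemma \ref{gradient} gives $|Du(t,x)|\le C/\sqrt{T-t}$. In view of \eqref{super}, we may apply Lemma \ref{barrier} to $a\cdot(u-\varphi(x))$ for each $a\in\cA$. It follows that
\begin{equation}\label{term}
|u(s,\xi)-\varphi(x)|\le C\big(|\xi-x|+\sqrt{T-s}\big).
\end{equation}
Let $D^*=\sup|Du|$, which is finite. Fix $p=(t,x)$ with $\rho=\sqrt{T-t}>0$. On $Q_{\rho/2}(p)$, we have
\[
\big|\partial_tu^i+G^i(\varsigma^\top D^2u^i\varsigma)\big|\le C(1+|Du|^2)\le C\min\{\rho^{-2},\,1+D^*/\rho\}.
\]
By the first bound and Lemma \ref{scalar} (ii), the restriction of $\varsigma$ to $Q_{\rho/4}(p)$, rescaled to unit size, is bounded in $C^\alpha$. Hence Lemma \ref{scalar} (iii) applies on $Q_{\delta\rho}(p)$, with a constant independent of $\delta\in(0,\frac14]$. Using the second bound and \eqref{term}, we obtain
\[
|Du(p)|\le\frac C{\delta\rho}\sup_{Q_{\delta\rho}(p)}|u-\varphi(x)|+C\delta\rho\Big(1+\frac{D^*}\rho\Big)\le\frac C\delta+C\delta(1+D^*).
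\]
Choosing $\delta$ small and taking the supremum over $p$, we get $D^*\le C$. For large $m$ the cutoffs equal one along $u$, and $u$ is a regular solution of \eqref{pde}.

{\bf 3. The $G$-BSDE.}
We return to the original $b$ and $f$. The functions $b(t,x,u(t,x))$ and $\sigma(t,x,u(t,x))$ are bounded, continuous, and Lipschitz in $x$. Let $X$ solve the $G$-SDE with these coefficients, and define $Y,Z,K$ as in the statement. Then $Y\in S_G^2$, and $Y,Z$ are bounded. On $[0,T-\eps]$, the processes $Z$ and $\eta^i$ are bounded uniformly continuous functions of $(t,X_t)$. Moreover, $|\eta^i_t|\le C/\sqrt{T-t}$. Hence $Z\in H_G^2$ and $\eta^i\in M_G^1$, and $K$ is bounded with $K_t\in L_G^2$.

Apply $G$-It\^o's formula to $u(t,X_t)$ on $[0,T-\eps]$, use \eqref{pde}, and let $\eps\to0$. This gives \eqref{fbsde}. Finally, $K^i$ has the form \eqref{Gmart} with $G^i$ in place of $G$, so it is a non-increasing martingale under $\hat{\mathbb E}^i$.

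{\bf 4. The uniqueness.}
Let $u,\bar u$ be regular solutions, and let $w=u-\bar u$. Since $\sqrt{T-t}\,\partial_tw$ is bounded, the quantity
\[
E=\sup_{[T-\delta,T)\times\R^d}\Big(|Dw|+\frac{|w|}{\sqrt{T-t}}\Big)
\]
is finite for $\delta\in(0,T]$. Subtracting the equations, we find measurable $\Gamma^i$-valued functions $\gamma^i(t,x)$ such that, on this strip,
\[
\big|\partial_tw^i+\tfrac12\tr[\gamma^i\varsigma^\top D^2w^i\varsigma]\big|\le C\big(|Dw|+(1+|D^2\bar u|)|w|\big)\le CE.
\]
The maximum principle gives $|w|\le CE(T-t)$. Lemma \ref{scalar} (v), applied on $Q_{\sqrt{T-t}/2}(t,x)$, then gives $|Dw|\le CE\sqrt{T-t}$. Thus $E\le CE\sqrt\delta$, and $E=0$ for small $\delta$. Repeating the argument on successive intervals of length $\delta$, we conclude that $u=\bar u$.
\end{proof}

Because Lemma \ref{gradient} is local, the parabolic system can also be solved for unbounded terminal values.

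\begin{theorem}\label{unbounded}
Assume (H1)--(H3). Let $\varphi$ be continuous, with $|\varphi(x)|=o(|x|^2)$ as $|x|\to\infty$. Then there is a continuous map $u$ on $[0,T]\times\R^d$ with $u(T,\cdot)=\varphi$ and $\sup_t|u(t,x)|=o(|x|^2)$, which is a $C^{1,2}$ solution of \eqref{pde} for $t<T$.
\end{theorem}
\begin{proof}
Take $\varphi_j\in C_{b.Lip}$ converging locally uniformly to $\varphi$, with $|\varphi_j|\le|\varphi|+1$. Let $u_j$ be corresponding regular solutions. For $\eps>0$, choose $C_\eps\ge1$ with $\mathcal N(\varphi_j)\le C_\eps+\eps|x|^2$ for all $j$. We claim that there is $\Lambda$ such that, for all $j$ and all $\eps\le e^{-\Lambda T}$,
\[
e^{-\Lambda(T-t)}\mathcal N(u_j(t,x))\le C_\eps+\eps|x|^2.
\]
Otherwise, the difference of the two sides has a positive maximum at a point with $t<T$. Let $w=-a\cdot u_j$, where $a$ attains $\mathcal N(u_j)$ at this point, and let $E=e^{\Lambda(T-t)}$. There we have
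\[
w\ge E(1+\eps|x|^2),\qquad\partial_tw\le-\Lambda w,\qquad|Dw|=2\eps E|x|,\qquad D^2w\le2\eps EI.
\]
Since $\eps E\le1$, Inequalities \eqref{key} and \eqref{strong} give $\Lambda w\le C(1+w+|Dw|^2)\le C'w$, with $C'$ independent of $\Lambda$, $\eps$ and $j$. This proves the claim for $\Lambda>C'$.

The $u_j$ are thus locally uniformly bounded. By Lemma \ref{gradient}, so are the functions $\sqrt{T-t}\,Du_j$. By Lemma \ref{scalar}, a subsequence converges to a $C^{1,2}$ solution $u$ on $[0,T)\times\R^d$, which has the stated growth. Given $x$ and $\eps>0$, Lemma \ref{barrier} applies to $a\cdot(u_j-\varphi(x))+\eps$, with one constant $N$ for all $a\in\cA$ and all large $j$. Hence $u(s,\xi)\to\varphi(x)$ as $(s,\xi)\to(T,x)$.
\end{proof}

\begin{remark}{\upshape
In Theorem \ref{unbounded}, $\sup_t|u(t,B_t)|$ has exponential moments of every order under $\hat{\mathbb E}$, which is the integrability considered in \cite{HTW}. We make no assertion about the integrability of $Z$ and $K$ in this case.}
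\end{remark}

\section{Blow-up and the necessity of admissibility}

In this section $d=1$ and $n\ge2$. A finite set $\cA\subset\R^n$ is \emph{in general position} if each of its subsets with at most $n$ elements is linearly independent. This holds, for instance, for every positively spanning set of $n+1$ vectors. We first construct a singular solution.

\begin{lemma}\label{profile}
Let $\cA$ be in general position, and suppose that its admissible elements do not positively span $\R^n$. Then there are $\lambda\in\R^n\setminus\{0\}$, $V\in C^\infty([-1,1];\R^n)$, and a locally Lipschitz map $f_0:\R^n\to\R^n$, positively homogeneous of degree two, with the following properties.
\begin{description}
\item[(i)] There are $c,C>0$ such that $a\cdot f_0(z)\ge c|z|^2-C|a\cdot z|^2$ for all $a\in\cA$ and $z\in\R^n$.
\item[(ii)] For $t>0$, the function
\[
U(t,x)=-\lambda\log(t+x^2)+V\Big(\frac x{\sqrt{t+x^2}}\Big)
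\]
solves $\partial_tU^i+G^i(\partial_{xx}U^i)+f^i_0(\partial_xU)=0$, $i=1,\dots,n$.
\end{description}
\end{lemma}
\begin{proof}
Put $r=\sqrt{t+x^2}$ and $\tau=x/r$. For any $\lambda$ and $V$, we have
\[
\partial_xU=r^{-1}P(\tau),\qquad\partial_{xx}U=r^{-2}S(\tau),\qquad\partial_tU=-r^{-2}\big(\lambda+\tfrac\tau2V'(\tau)\big),
\]
where $P=-2\tau\lambda+(1-\tau^2)V'$ and $S=(1-\tau^2)P'-\tau P$. Thus (ii) holds if
\begin{equation}\label{Phi}
f_0(P(\tau))=\Phi(\tau):=\lambda+\tfrac\tau2V'(\tau)-\big(G^i(S^i(\tau))\big)_{i=1}^n,\qquad\tau\in[-1,1].
\end{equation}

{\bf 1. A first profile.}
No nontrivial nonnegative combination of the admissible elements of $\cA$ vanishes. Indeed, by general position it would involve at least $n+1$ vectors, and these would positively span $\R^n$. By separation, there is $\lambda$ with $a\cdot\lambda>0$ for all admissible $a\in\cA$. After a small perturbation, $\lambda\neq0$ and $a\cdot\lambda\ne0$ for every $a\in\cA$. The vectors $a/(a\cdot\lambda)$ are distinct. We may therefore choose $\mu$, linearly independent of $\lambda$, so that the numbers $(a\cdot\mu)/(a\cdot\lambda)$ are distinct.

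For $V'=\mu$, we get $P_0=-2\tau\lambda+(1-\tau^2)\mu$. Since $P_0\wedge P_0'=2(1+\tau^2)\lambda\wedge\mu$, the direction $P_0/|P_0|$ traverses a half circle with nonzero speed. For $a\in\cA$, the function $a\cdot P_0$ has exactly one zero $\tau_a$ in $[-1,1]$, determined by
\[
\frac{2\tau_a}{1-\tau_a^2}=\frac{a\cdot\mu}{a\cdot\lambda}.
\]
These zeros are interior, simple and distinct.

{\bf 2. The correction at the zeros.}
Let $\chi\in C_c^\infty(-1,1)$ satisfy $\chi(0)=0$ and $\chi'(0)=1$. For vectors $w_a\in a^\perp$ and small $\eps>0$, set
\[
V'(\tau)=\mu+\sum_{a\in\cA}\eps\chi\Big(\frac{\tau-\tau_a}\eps\Big)w_a.
\]
Then $V'(\tau_a)=\mu$, and the correction adds $(1-\tau_a^2)^2w_a$ to $S(\tau_a)$. A computation gives
\[
a\cdot S(\tau_a)=-2(1+\tau_a^2)\,a\cdot\lambda,\qquad a\cdot\Phi(\tau_a)=\frac{a\cdot\lambda}{1-\tau_a^2}-\sum_ia_iG^i(S^i(\tau_a)).
\]
By the choice of $w_a$, we can place $S(\tau_a)$ anywhere on the hyperplane defined by the first identity.

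If $a$ is admissible, then $a\cdot\lambda>0$. We take $S(\tau_a)=se_i$ for some $i$ with $a_i\ne0$. Then $a_is<0$, and so $a_iG^i(s)<0$. If $a$ is not admissible, there is $w\in a^\perp$ with $\sum_ia_iG^i(w^i)<0$, and we let $w_a$ be a large positive multiple of $w$. In both cases, with $w_a$ independent of $\eps$,
\begin{equation}\label{positive}
a\cdot\Phi(\tau_a)>0.
\end{equation}

We check that $\omega=P/|P|$ is an embedding of $[-1,1]$ for small $\eps$. As $\eps\to0$, $P$ converges uniformly to $P_0$ and $P'$ stays bounded. Choose disjoint intervals $I_a=[\tau_a-\delta,\tau_a+\delta]$, and let $\eps<\delta/2$. On $I_a$ we have $a\cdot P=a\cdot P_0$, so that
\[
(a\cdot\omega)'=(a\cdot P_0')/|P|+O(\delta),
\]
uniformly for small $\eps$. We fix $\delta$ so small that this derivative does not vanish on $I_a$. Then $\omega$ is an immersion. Two parameters at distance less than $\delta/2$ either lie in the same $I_a$, or both lie where $P=P_0$; so $\omega$ separates them. It separates all other pairs when $\eps$ is small, by uniform convergence. For the same reason, $\tau_a$ is still the only zero of $a\cdot P$.

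{\bf 3. The generator.}
The map $\omega$ is bi-Lipschitz and $\Phi$ is Lipschitz. Hence there is a Lipschitz map $\Psi$ on the unit sphere with $\Psi(\omega)=\Phi/|P|^2$. By \eqref{positive} and compactness, the curve $\omega([-1,1])$ has a neighborhood $O$ in the sphere such that $a\cdot\Psi>0$ on $O\cap a^\perp$, for every $a\in\cA$.

The elements of $\cA$ orthogonal to a given unit vector are linearly independent, so some vector has a positive product with all of them. A partition of unity gives a smooth map $\Psi_*$ on the sphere with $a\cdot\Psi_*>0$ on $a^\perp$, for every $a\in\cA$. Let $\theta$ be a smooth $[0,1]$-valued function, supported in $O$ and equal to one on the curve. Define
\[
f_0(z)=|z|^2\big(\theta\Psi+(1-\theta)\Psi_*\big)(z/|z|),\qquad f_0(0)=0.
\]
Then \eqref{Phi} holds. Moreover, $a\cdot f_0>0$ on $a^\perp\setminus\{0\}$, which gives (i) by compactness and homogeneity.
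\end{proof}

\begin{theorem}\label{sharp}
Let $d=1$ and $n\ge2$, and let $\cA\subset\R^n$ be in general position. For each $T>0$, the following assertions are equivalent.
\begin{description}
\item[(i)] The admissible elements of $\cA$ positively span $\R^n$.
\item[(ii)] System \eqref{pde} has a regular solution for every $\varphi\in C_{b.Lip}$ and all coefficients which satisfy (H1) and \eqref{strong} with some constant $L$.
\end{description}
If (i) fails, there is a counterexample to (ii) with $b=0$, $\sigma=1$, $g=0$ and $\varphi\in C_c^\infty$. Its solution is smooth for $t>0$ and satisfies $|u(t,0)|\to\infty$ as $t\downarrow0$.
\end{theorem}
\begin{proof}
If (i) holds, apply Theorem \ref{main} with the admissible elements of $\cA$.

If (i) fails, take $U$ and $f_0$ from Lemma \ref{profile}. Let $\zeta\in C_c^\infty(\R)$ equal one near zero, and put $u=\zeta(x)U$ and $\varphi=u(T,\cdot)$. The function $U$ is smooth on $([0,T]\times\R)\setminus\{(0,0)\}$. The remainder
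\[
k^i=-\big(\partial_tu^i+G^i(\partial_{xx}u^i)+f_0^i(\partial_xu)\big)
\]
vanishes near $x=0$, so it is bounded and Lipschitz on $[0,T]\times\R$. Thus $f=f_0(z)+k(t,x)$ satisfies (H1) and \eqref{strong}. For this generator, $u$ is a regular solution on $[t_0,T]$ for each $t_0>0$. By Step 4 in the proof of Theorem \ref{main}, which uses only (H1), a regular solution on $[0,T]$ would coincide with $u$ for $t>0$. This is impossible, since $u(t,0)=-\lambda\log t+V(0)$ is unbounded.
\end{proof}

\begin{remark}{\upshape
Two cases of Theorem \ref{sharp} deserve mention; for simplicity, let $g=0$. For $\cA=\{-e_1,\dots,-e_n,\mathbf 1\}$, Condition \eqref{strong} reads
\[
f^i\le L\big(1+|y|+|z^i|^2\big),\qquad\sum_if^i\ge-L\Big(1+|y|+\Big|\sum_iz^i\Big|^2\Big).
\]
By Lemma \ref{adm} (ii), all such systems have regular solutions if and only if $\bigcap_i\Gamma^i\ne\emptyset$.

Now take the opposite set $\cA=\{e_1,\dots,e_n,-\mathbf 1\}$, and let all the $G^i$ equal $G$. By Lemma \ref{adm} (iii), all the systems in this class have regular solutions if and only if $G$ is linear. The same data which blow up under a nonlinear $G$ have a regular solution under each constant volatility, by Theorem \ref{main}.}
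\end{remark}

\section{Nash equilibria under volatility uncertainty}

Consider $n$ players who control the state
\begin{equation}\label{state}
dX_t=\sigma(t,X_t)\big(\beta(t,X_t,\pi_t)\,dt+\gamma_t^{1/2}\,dW_t\big),\qquad X_0=x_0,
\end{equation}
where $W$ is a standard Brownian motion and $\pi=(\pi^1,\dots,\pi^n)$. A strategy $\pi^i$ is a bounded, progressively measurable functional of the path of $X$, with values in a Euclidean space. Player $i$ regards every $\Gamma^i$-valued progressively measurable process $\gamma$ as possible, and minimizes
\[
J^i(\pi)=\sup E\Big[\varphi^i(X_T)+\int_0^T\ell^i(t,X_t,\pi_t)\,dt\Big].
\]
The supremum is taken over all weak solutions $(X,W,\gamma)$ of \eqref{state} with such $\gamma$. We make the following assumptions on the Borel functions $\beta$ and $\ell^i$.
\begin{description}
\item[(B1)] We have $|\beta|\le L(1+|\pi|)$, $|\ell^i|\le L(1+|\pi|^2)$ and $\sum_i\ell^i\ge L^{-1}|\pi|^2-L$. Moreover, $\ell^i\le L$ whenever $\pi^i=0$.
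\item[(B2)] There is a Borel map $\hat\pi(t,x,z)$ which is a Nash equilibrium of the static game with costs $\ell^i(t,x,\pi)+z^i\beta(t,x,\pi)$. Assumption (H1) holds with $b=0$, $g=0$ and
\[
f^i(t,x,z)=\ell^i(t,x,\hat\pi)+z^i\beta(t,x,\hat\pi).
\]
\end{description}

\begin{remark}{\upshape
Let $\sigma$ be as in (H1), let $\beta$ be linear in $\pi$, and let
\[
\ell^i=\tfrac12\pi^i\cdot R_{ii}\pi^i+\sum_{j\ne i}\pi^i\cdot R_{ij}\pi^j+c^i(t,x),
\]
with $c^i$ bounded and Lipschitz. Suppose that the matrices $R_{ii}$ are symmetric and positive definite, and that the quadratic part of $\sum_i\ell^i$ is positive definite. Then the block matrix $(R_{ij})$ is invertible and $\hat\pi$ is linear in $z$. Hence (B1) and (B2) hold, with no further condition on the interactions $R_{ij}$.}
\end{remark}

\begin{theorem}\label{game}
Assume (B1), (B2), $\varphi\in C_{b.Lip}$ and $\bigcap_i\Gamma^i\neq\emptyset$. Then \eqref{pde} has a regular solution $u$, and
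\[
\pi^*_t=\hat\pi\big(t,X_t,Du(t,X_t)\sigma(t,X_t)\big)
\]
is a Nash equilibrium, with $J^i(\pi^*)=u^i(0,x_0)$ for each $i$.
\end{theorem}
\begin{proof}
{\bf 1. The structure of the generator.}
Comparing $\hat\pi^i$ with the action $\pi^i=0$, we get
\[
f^i\le L+L|z^i|(1+|\hat\pi|).
\]
By (B1) and Young's inequality,
\begin{equation}\label{coercive}
\mathbf 1\cdot f\ge\frac1{2L}|\hat\pi|^2-C\big(1+|\mathbf 1^\top z|^2\big).
\end{equation}
These inequalities imply $|\hat\pi|\le C(1+|z|)$. In view of Lemma \ref{adm} (ii), they then give (H2) with $\cA=\{-e_1,\dots,-e_n,\mathbf 1\}$.

Fix $\gamma_0\in\bigcap_i\Gamma^i$, and let $|y|\le M$. For large $\Lambda$, Inequality \eqref{coercive} yields
\[
\cD e^{-\Lambda\mathbf 1\cdot y}\ge c|\hat\pi|^2-C,
\]
with $c>0$. Since $f^i\ge-C(1+|\hat\pi|^2)-\frac14\underline\sigma^2|z^i|^2$, we also have
\[
\cD\sum_ie^{-y^i}\ge c|z|^2-C(1+|\hat\pi|^2).
\]
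A suitable positive combination of these two functions satisfies (H4). Theorem \ref{main} gives a regular solution $u$, and $\pi^*$ is bounded.

{\bf 2. The verification.}
Fix $i$. Let player $i$ use any strategy while the others use $\pi^*$, and denote the resulting profile by $\pi$. Write $Z=Du\,\sigma$ and $A^i=\sigma^\top D^2u^i\sigma$. Along any weak solution of \eqref{state}, It\^o's formula and \eqref{pde} give
\begin{align*}
E\Big[\varphi^i(X_T)+\int_0^T\ell^i\,dt\Big]-u^i(0,x_0)
&=E\int_0^T\Big(\tfrac12\tr[\gamma_tA^i]-G^i(A^i)\Big)dt\\
&\quad+E\int_0^T\big(\ell^i+Z^i\beta-f^i\big)\,dt.
\end{align*}
The first integrand is nonpositive. The second is nonnegative by (B2), and it vanishes for $\pi=\pi^*$. Thus $J^i(\pi^*)\le u^i(0,x_0)$.

Next, let $\gamma^*(t,x)\in\Gamma^i$ be a Borel maximizer of $\tr[\gamma A^i(t,x)]$. With $\gamma_t=\gamma^*(t,X_t)$, Equation \eqref{state} has a weak solution. This follows from Krylov's existence theorem for bounded, measurable, uniformly non-degenerate coefficients \cite[Theorem 2.6.1]{K80} and from Girsanov's theorem. For this solution the first integrand vanishes. Hence $J^i(\pi)\ge u^i(0,x_0)$, including for $\pi=\pi^*$, and both assertions follow.
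\end{proof}

\appendix
\section{Appendix}

We state here the known results on scalar equations used above. All H\"older norms are parabolic; the $C^{1+\alpha}$ norm controls $v$ and $Dv$ in $C^\alpha$, and the $C^{2+\alpha}$ norm also controls $\partial_tv$ and $D^2v$. Since our equations run backward in time, interior estimates hold up to and including the initial time of a cylinder.

Assertions (i) and (ii) are due to Krylov and Safonov \cite{KS}; see also \cite{Li,W}. For (iii) and the Evans--Krylov estimate (iv), see \cite{W,Li}, and see \cite{K87} for the solvability. Assertion (v) is Kruzhkov's estimate \cite{Kr} when $d=1$. Otherwise it is the Cordes--Nirenberg estimate for coefficients of small oscillation; see \cite{W}. The versions on other cylinders follow by translation, scaling and covering.

\begin{lemma}\label{scalar}
There are $\alpha\in(0,1)$ and $\eps_*>0$, depending only on $d,L,\underline\sigma,\bar\sigma$, for which the following hold. Here $v$ is a scalar $C^{1,2}$ function, and $\varsigma$ is a measurable matrix field with $|\varsigma|,|\varsigma^{-1}|\le L$. The constants depend only on $d,L,\underline\sigma,\bar\sigma$, on $\Lambda$ in (i), and on a bound for $\|\varsigma\|_{C^\alpha(Q_1)}$ in (iii)--(v).
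\begin{description}
\item[(i)] Let $v\ge0$ and $\cP v\le0$ on $\mathbb H$. For each $\Lambda>1$, there are $C,\vartheta>0$ such that, for all $R,\ell>0$,
\[
\big|\{v\ge\ell\}\cap\big([R^2/\Lambda,\Lambda R^2]\times B_{\Lambda R}(0)\big)\big|\le CR^{d+2}\big(v(0,0)/\ell\big)^\vartheta.
\]
\item[(ii)] If $|\partial_tv+G^i(\varsigma^\top D^2v\,\varsigma)|\le N$ on $Q_1$, then $\|v\|_{C^\alpha(Q_{1/2})}\le C(\sup_{Q_1}|v|+N)$.
\item[(iii)] If, in addition, $\varsigma\in C^\alpha(Q_1)$, then $\|v\|_{C^{1+\alpha}(Q_{1/2})}\le C(\sup_{Q_1}|v|+N)$.
\item[(iv)] If $\partial_tv+G^i(\varsigma^\top D^2v\,\varsigma+A)+\phi=0$ on $Q_1$, where $\varsigma,A,\phi\in C^\alpha(Q_1)$, then
\[
\|v\|_{C^{2+\alpha}(Q_{1/2})}\le C\Big(\sup_{Q_1}|v|+\|A\|_{C^\alpha(Q_1)}+\|\phi\|_{C^\alpha(Q_1)}\Big).
\]
Suppose that $\varsigma,A,\phi$ are bounded and locally $C^\alpha$ on $[0,T)\times\R^d$. Then, for each terminal value in $C_{b.Lip}$, this equation has a unique bounded continuous solution on $[0,T]\times\R^d$ which is $C^{1,2}$ for $t<T$.
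\item[(v)] Suppose that $d=1$, or that $\Gamma^i$ has diameter at most $\eps_*$. Let $\varsigma\in C^\alpha(Q_1)$, and let $\gamma:Q_1\to\Gamma^i$ be measurable. If $|\partial_tv+\frac12\tr[\gamma\varsigma^\top D^2v\,\varsigma]|\le N$ on $Q_1$, then $|Dv(0,0)|\le C(\sup_{Q_1}|v|+N)$.
\end{description}
\end{lemma}

\end{document}
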